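\documentclass{article}
\usepackage{amssymb, amsthm, amsmath, fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fl}{\mathfrak{l}}
\DeclareMathOperator{\mdim}{mdim}
\DeclareMathOperator{\diag}{diag}

\title{A Short Proof of the Quadratic Bounds for Limits of the Diagonal Subgroup in $SL_n(\R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Leitner's quadratic bounds on the dimension of a family of non-conjugate limits of the diagonal subgroup of $SL_n(\R)$. The proof doubles the lower bound, and shows there are infinitely many conjugacy classes of limits when $n=6$. We also compute the covering dimension of the non-Hausdorff space of conjugacy classes, which is a different number.
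\end{abstract}

Write $C$ for the group of diagonal matrices in $SL_n(\R)$ with positive diagonal entries. Its \emph{conjugacy limits} form the closure, $\widehat{Red}(n)$, of the set of conjugates of $C$ in the Chabauty topology. Let $Red(n)$ be the quotient of $\widehat{Red}(n)$ by conjugacy. Haettel \cite{Haettel} describes the limits for $n=3,4$, and Jagie\l\l a and Jelisiejew \cite{JJ} classify their complex analogues for $n\le 5$. Question C of Iliev and Manivel \cite{IM}, posed over $\mathbb{C}$, asks whether there are infinitely many classes once $n\ge 6$. The main theorem of Leitner \cite[Theorem 1]{Leitner} states that
\begin{equation}\label{old}
\frac{n^2-8n+12}{8}\le \dim Red(n)\le n^2-n \qquad\text{for } n\ge 7.
\end{equation}

The meaning of dimension in \eqref{old} needs care, because $Red(n)$ is not Hausdorff. In \cite{Leitner}, as here, $\dim$ of a topological space denotes covering dimension. However, both estimates there are made before taking the quotient. The lower bound is the dimension of a family of pairwise non-conjugate limits, and the upper bound is the dimension of $\widehat{Red}(n)$. We give the quantity so estimated its own name: the \emph{moduli dimension}, $\mdim Red(n)$, is the largest covering dimension of a compact subset of $\widehat{Red}(n)$ whose members are pairwise non-conjugate. Our main result is the following form of \eqref{old}.

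\begin{theorem}\label{main}
If $n\ge 6$, then
$$\left\lfloor \frac{(n-2)^2}{4}\right\rfloor\le \mdim Red(n)\le \dim\widehat{Red}(n)=n^2-n .$$
\end{theorem}

This lower bound is more than twice the one in \eqref{old}. It also covers the case $n=6$, which is left open in \cite{Leitner} and in its $p$-adic counterpart \cite{CLV}.

The plan of using block unipotent groups, and telling them apart by a finite set of points in projective space, is Leitner's. The upper bound is the dimension count of \cite{IM} and \cite{Leitner}. The simplification comes from a different choice of groups. One matrix identity shows they are limits (Lemma \ref{limit}), and the finite set of points is read off from the rank one matrices in the Lie algebra (Lemma \ref{rankone}). This replaces the entry by entry limit with two rates of growth, the analysis of orbit closures, and the generalized cross ratios of \cite{Leitner}.

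One may instead read \eqref{old} literally, with the covering dimension of the quotient topology. We settle that reading in the last section, which is not used in the proof of Theorem \ref{main}. Let $p(m)$ be the number of partitions of $m$.

\begin{theorem}\label{cover}
If $n\ge2$, then $\dim Red(n)=p(n-1)-1\ge\lfloor (n-1)^2/4\rfloor$.
\end{theorem}

So the lower bound in \eqref{old} is true in the literal reading as well. The literal upper bound holds for $n\le 18$, but fails for $n=19$, where $p(18)-1=384>342$, and for all large $n$. This is why Theorem \ref{main} is stated with $\mdim$.

\section{Limit Groups from a Rectangular Matrix}

In this section we attach a conjugacy limit of $C$ to each rectangular matrix with nonzero entries. We begin with the familiar passage to Lie algebras (compare \cite{Haettel}, \cite{CLV}). Let $\fc$ be the space of traceless diagonal matrices, and let $Z$ be the closure of the set of its conjugates in the Grassmannian of $(n-1)$-dimensional subspaces of $\mathfrak{sl}_n(\R)$.

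\begin{lem}\label{exp}
The map $\fl\mapsto\exp\fl$ is a homeomorphism $Z\to\widehat{Red}(n)$ which commutes with conjugation.
\end{lem}

\begin{proof}
The traceless matrices with real spectrum form a closed set, which therefore contains every member of $Z$. The exponential maps this set homeomorphically onto the closed subset of $SL_n(\R)$ of matrices with positive spectrum; the inverse is the principal logarithm. Convergence in the Grassmannian is Chabauty convergence of subspaces. Hence $\fl\mapsto\exp \fl$ is a continuous injection of the compact space $Z$ into the Hausdorff space of closed subsets of $SL_n(\R)$. It commutes with conjugation and sends $\fc$ to $C$, so its image is $\widehat{Red}(n)$.
\end{proof}

\begin{defn}
Let $n=r+s$, and let $A=(a_{ij})$ be a real $r$ by $s$ matrix. Let $V_A$ be the vector space of all matrices
$$XA-AY=\big(a_{ij}(x_i-y_j)\big),\qquad X=\diag(x_1,\dots,x_r),\quad Y=\diag(y_1,\dots,y_s).$$
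Set
$$\fl_A=\left\{\begin{pmatrix}0&M\\0&0\end{pmatrix}:M\in V_A\right\},\qquad
L_A=\exp\fl_A=\left\{\begin{pmatrix}I_r&M\\0&I_s\end{pmatrix}:M\in V_A\right\}.$$
\end{defn}

If no entry of $A$ is zero, then $XA=AY$ exactly when all the $x_i$ and $y_j$ are equal, so $V_A$ has dimension $n-1$.

\begin{lem}\label{limit}
If $V_A$ has dimension $n-1$, then $L_A\in\widehat{Red}(n)$. The map $A\mapsto L_A$ is continuous on the set of such $A$.
\end{lem}

\begin{proof}
Let $P_t=\left(\begin{smallmatrix}I_r&-tA\\0&I_s\end{smallmatrix}\right)$. As $t\to\infty$,
$$\frac1t\,P_t\begin{pmatrix}X&0\\0&Y\end{pmatrix}P_t^{-1}
=\begin{pmatrix}X/t&XA-AY\\0&Y/t\end{pmatrix}
\longrightarrow\begin{pmatrix}0&XA-AY\\0&0\end{pmatrix}.$$
The limiting linear map kills scalar matrices, so it takes $\fc$ onto $\fl_A$. By hypothesis it is injective on $\fc$. The image of an injective linear map varies continuously with the map. Thus $P_t\fc P_t^{-1}\to\fl_A$, and $\fl_A$ varies continuously with $A$. Now apply Lemma \ref{exp}.
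\end{proof}

\section{A Conjugacy Invariant, and a Continuum of Classes in $SL_6(\R)$}

In this section we recover $n$ points of $\R P^{r-1}$ from the group $L_A$. Here and in the next section, $r,s\ge3$.

\begin{defn}
The matrix $A$ is \emph{generic} if its minors of all sizes are nonzero, and the matrix of reciprocals $(1/a_{ij})$ has rank at least $3$. In this case, let $\Gamma_A\subset\R P^{r-1}$ be the set of $n$ points given by the columns of $(I_r\mid A)$.
\end{defn}

Genericity is an open condition, and is preserved by rescaling rows and columns. Generic matrices exist, because the minors of $A$ and the $3$ by $3$ minors of $(1/a_{ij})$ are nonzero rational functions of the entries.

The rank condition excludes the generalized Cauchy matrices $\big(u_iv_j/(x_i-y_j)\big)$. Their connection with the rank of $XA-AY$ is well known in the theory of structured matrices; see \cite{Heinig}.

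\begin{lem}\label{rankone}
If $A$ is generic, then $\Gamma_A$ is the set of images of the rank one matrices in $V_A$.
\end{lem}

\begin{proof}
Setting one of the $n$ variables $x_i,y_j$ equal to $1$ and the rest equal to $0$ produces the $n$ points of $\Gamma_A$. Conversely, suppose $M=XA-AY$ has rank one, and write
$$a_{ij}(x_i-y_j)=u_iv_j.$$
Some $u_i$ or $v_j$ is zero, since otherwise the matrix with entries
$$\frac1{a_{ij}}=\frac{x_i}{u_i}\cdot\frac1{v_j}-\frac1{u_i}\cdot\frac{y_j}{v_j}$$
would have rank at most $2$. If $u_i=0$, then $y_j=x_i$ for all $j$. So $Y$ is scalar, and $M=DA$ with $D$ diagonal. Any two rows of $A$ are independent, so $D$ has just one nonzero entry, and the image of $M$ is a coordinate axis. If $v_j=0$, then in the same way $M=AD$, where $D$ is diagonal with one nonzero entry, and the image of $M$ is spanned by a column of $A$.
\end{proof}

\begin{cor}\label{invariant}
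Let $A$ and $B$ be generic $r$ by $s$ matrices. If $L_A$ is conjugate to $L_B$, then some projective transformation of $\R P^{r-1}$ takes $\Gamma_A$ to $\Gamma_B$.
\end{cor}

\begin{proof}
If $gL_Ag^{-1}=L_B$, then $g$ takes the images of the rank one matrices in $\fl_A$ to those in $\fl_B$. By Lemma \ref{rankone} these are $\Gamma_A$ and $\Gamma_B$, viewed as sets of lines in $\R^r\oplus0\subset\R^n$. Both sets span $\R^r\oplus 0$, so $g$ restricts to the required transformation.
\end{proof}

To illustrate, take $r=s=3$ and
$$A_\alpha=\begin{pmatrix}1&1&1\\1&2&3\\1&4&\alpha\end{pmatrix},\qquad \alpha>7.$$
All minors of $A_\alpha$ are positive, and the matrix of reciprocals has determinant $-1/(2\alpha)$, so $A_\alpha$ is generic. The set $\Gamma_{A_\alpha}$ consists of the projective basis $[e_1],[e_2],[e_3],[1:1:1]$ and the points $[1:2:4]$ and $[1:3:\alpha]$. A projective transformation is determined by the four points it sends to this basis. So each $L_{A_\alpha}$ is conjugate to $L_{A_\beta}$ for only finitely many $\beta$, and $Red(6)$ has a continuum of points.

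\section{The General Case: Bounds for $\mdim Red(n)$}

In this section we count parameters, first for the groups $L_A$ and then for all limits.

\begin{prop}\label{lower}
If $n=r+s$ with $r,s\ge3$, then $\widehat{Red}(n)$ contains an embedded closed ball of dimension $(r-1)(s-1)$ whose members are pairwise non-conjugate.
\end{prop}

\begin{proof}
Let $\mathcal{A}$ be the set of $r$ by $s$ matrices with all minors nonzero, and with every entry of the first row and first column equal to $1$. It is an open subset of $\R^{(r-1)(s-1)}$. Its generic members form an open set $\Omega$, which is nonempty because any generic matrix can be rescaled to lie in $\mathcal{A}$.

The columns of $(I_r\mid A)$ are in general position exactly when all minors of $A$ are nonzero. Hence $n$ ordered points in general position in $\R P^{r-1}$ are projectively equivalent to the columns of $(I_r\mid A)$ for a unique $A\in\mathcal{A}$: send the first $r+1$ points to $[e_1],\dots,[e_r],[1:\dots:1]$, and scale the others to have first coordinate $1$. This $A$ depends continuously on the points, so reordering them defines an action of the symmetric group $S_n$ on $\mathcal{A}$ by homeomorphisms.

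Choose $A_0\in\Omega$ whose stabilizer $H\le S_n$ has the least possible order. Choose a closed ball $K\subset\Omega$ about $A_0$ so small that $\sigma K\cap K=\emptyset$ for all $\sigma\notin H$. The stabilizer of each point of $K$ lies in $H$, and so equals $H$ by minimality.

Suppose $A,B\in K$ and $L_A$ is conjugate to $L_B$. By Corollary \ref{invariant}, $B=\sigma A$ for some $\sigma\in S_n$. Then $\sigma\in H$, so $B=A$. By Lemma \ref{limit}, $A\mapsto L_A$ is therefore a continuous injection of $K$ into the Hausdorff space $\widehat{Red}(n)$, and its image is the required ball.
\end{proof}

For the upper bound we use three standard facts from \cite{BCR}. Images of semi-algebraic sets under semi-algebraic maps are semi-algebraic (Proposition 2.2.7). The closure of a semi-algebraic set is semi-algebraic of the same dimension (Propositions 2.2.2 and 2.8.2). A compact semi-algebraic set has a finite semi-algebraic triangulation (Theorem 9.2.1), so its dimension equals its covering dimension.

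\begin{prop}\label{upper}
$\dim\widehat{Red}(n)=n^2-n$.
\end{prop}

\begin{proof}
View the Grassmannian as a real algebraic set of orthogonal projections. The stabilizer of $\fc$ in $SL_n(\R)$ is the group of monomial matrices, of dimension $n-1$. So the orbit of $\fc$ is semi-algebraic of dimension $(n^2-1)-(n-1)=n^2-n$. The same is true of its closure $Z$, which is homeomorphic to $\widehat{Red}(n)$ by Lemma \ref{exp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{lower} with $r=\lfloor n/2\rfloor$ and $s=\lceil n/2\rceil$, so that $(r-1)(s-1)=\lfloor (n-2)^2/4\rfloor$. The rest follows from Proposition \ref{upper}, since covering dimension does not increase on passing to a closed subset.
\end{proof}

\section{The Covering Dimension of the Quotient}

In this section we prove Theorem \ref{cover} by finding the closed points of $Red(n)$. By Lemma \ref{exp}, we may identify $Red(n)$ with $Z/SL_n(\R)$. Diagonal matrices normalize $\fc$, so $Z$ is also invariant under conjugation by $GL_n(\R)$.

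Let $E_{ij}$ denote the matrix units. Given a partition $\lambda=(\lambda_1\ge\dots\ge\lambda_r>0)$ of $n-1$, set
$$\fa_\lambda=\langle E_{ij}: 1\le i\le r,\ n-\lambda_i<j\le n\rangle .$$
Since $\lambda_1\le n-r$, this space lies in the upper right $r$ by $n-r$ block. Over $\mathbb{C}$, Iliev and Manivel \cite{IM} observed that these algebras have closed orbits, and Landsberg and Micha\l ek \cite{LM} and Saito \cite{Saito} showed they are limits of Cartan subalgebras. We need the real case, which follows from Lemma \ref{limit}.

\begin{lem}\label{young}
Each $\fa_\lambda$ belongs to $Z$, and the classes $z_\lambda=[\fa_\lambda]$ are distinct closed points of $Red(n)$.
\end{lem}

\begin{proof}
Let $s=n-r=1+\sum_i(\lambda_i-1)$. Let $A$ be an $r$ by $s$ matrix of zeros and ones, in which row $i$ has ones in the first column and in $\lambda_i-1$ further columns used by no other row. Then $V_A$ consists of all matrices which vanish wherever $A$ does: with $y_1=0$, the $x_i$ prescribe the first column, and each other $y_j$ prescribes the one free entry in column $j$. So $V_A$ has dimension $n-1$, and $\fl_A\in Z$ by Lemmas \ref{exp} and \ref{limit}.

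Choose an $s$ by $s$ matrix $h$ with all minors nonzero, and put $h_t=h\diag(t,t^2,\dots,t^s)$. Conjugation by $I_r\oplus h_t^{-1}$ replaces $V_A$ by $V_Ah_t$. In this space the rows vary independently, and row $i$ ranges over the span of $\lambda_i$ rows of $h_t$. As $t\to\infty$, the last Pl\"ucker coordinate of that span dominates, so it tends to the span of the last $\lambda_i$ coordinate vectors. Hence $\fa_\lambda\in Z$.

Invertible upper triangular matrices normalize $\fa_\lambda$. By the Iwasawa decomposition, the orbit of $\fa_\lambda$ is an $SO(n)$ orbit, so it is compact and $z_\lambda$ is closed. By the Bruhat decomposition, if $\fa_\lambda$ and $\fa_\mu$ are conjugate, then they are conjugate by a permutation matrix. This only permutes the numbers of free entries in the rows, so $\lambda=\mu$.
\end{proof}

The next proof is the usual argument for Borel's fixed point theorem, followed by the standard description of abelian ideals of a Borel subalgebra.

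\begin{lem}\label{borel}
Every nonempty closed subset of $Red(n)$ contains some $z_\lambda$.
\end{lem}

\begin{proof}
Let $F\subset Z$ be nonempty, closed and invariant under conjugation. Let $\fb$ be the algebra of traceless upper triangular matrices. Form a basis $X_1,X_2,\dots$ of $\fb$ by listing the $E_{ij}$ with $i<j$ in order of decreasing $j-i$, followed by a basis of $\fc$. Each initial segment spans an ideal of $\fb$.

Suppose $\fl\in F$ is normalized by $X_1,\dots,X_{k-1}$. Then so is $e^{tX_k}\fl e^{-tX_k}$. The Pl\"ucker coordinates of this subspace are polynomials or real exponentials in $t$, so it has a limit in $F$ as $t\to\infty$. The limit is fixed by the flow, and is therefore normalized by $X_1,\dots,X_k$. By induction, some $\fl\in F$ satisfies $[\fb,\fl]\subset\fl$.

Like every member of $Z$, this $\fl$ is abelian. Since $\fc$ normalizes it, $\fl$ is spanned by diagonal matrices and off-diagonal matrix units. If $\fl$ contained a diagonal $D\ne0$, then $[D,E_{ij}]$ would be a nonzero multiple of $E_{ij}$ for some $i<j$, and so an element of $\fl$ not commuting with $D$. If $\fl$ contained $E_{ji}$ with $i<j$, it would contain the nonzero diagonal matrix $[E_{ij},E_{ji}]$. Thus $\fl$ is spanned by $n-1$ matrix units above the diagonal. Bracketing with $\fb$ shows that their set of positions is closed under moving up and moving right. So $\fl=\fa_\lambda$ for some $\lambda$.
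\end{proof}

\begin{proof}[Proof of Theorem \ref{cover}]
Put $N=p(n-1)$. Given an open cover of $Red(n)$, choose for each $\lambda$ a member containing $z_\lambda$. The complement of their union is empty by Lemma \ref{borel}. So there is a subcover with at most $N$ members, and $\dim Red(n)\le N-1$.

By Lemma \ref{young}, the sets $U_\lambda=Red(n)-\{z_\mu:\mu\ne\lambda\}$ form an open cover. No member of an open refinement contains two of the $z_\lambda$, so the refinement has at least $N$ nonempty members. All of them contain the class of $C$, which is dense. Hence $\dim Red(n)\ge N-1$.

Finally, $n-1$ has $\sum_{k=2}^{n-1}\lfloor k/2\rfloor=\lfloor (n-1)^2/4\rfloor$ partitions of the form $(a,b,1,\dots,1)$ with $a\ge b\ge1$, counted according to $k=a+b$. It also has the partition with one part. So $N-1\ge\lfloor (n-1)^2/4\rfloor$.
\end{proof}

The exact value of $\mdim Red(n)$ is not determined here. Is it $4$ when $n=6$? Does $\mdim Red(n)/n^2$ tend to $1/4$?

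\end{document}
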